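\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[centering]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The minimum rank problem over finite fields of order at least 3:
  the size and number of the forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that over every finite field other than $\Fld_2$, the minimal
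  forbidden subgraphs for minimum rank at most $k$ can be exponentially
  large. For $q\geq3$ and $k\geq7$, the largest one over $\Fld_q$ has
  between $q^{(1-2/q)(k-5)}$ and $2q^k$ vertices. The upper bound is
  about the square root of the bound of Ding and Kotlov, and the lower
  bound shows that its exponent is asymptotically sharp as $q$ and $k$
  grow. For fixed $q$ we raise the lower bound to $(q-2+1/q)^k$ for large
  $k$. We also prove that the number of minimal forbidden subgraphs is
  doubly exponential in $k$, and that every twin-free graph of minimum
  rank $r$ is induced in one of them with $k=r+O(1+r/q)$.
\end{abstract}

{\noindent\small\textbf{AMS Subject Classification: 05C50 (Primary);
    05C75, 15A03 (Secondary).}}

\medskip

{\noindent\small\textbf{Key words and phrases: Minimum rank, Symmetric
    matrix, Forbidden subgraph, Finite field, Hyperplane cover.}}

\section{Introduction}

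Let $F$ be a field and $G$ a finite simple graph. Write $S(F,G)$ for the
set of symmetric matrices over $F$, indexed by $V(G)$, whose nonzero
off-diagonal entries occur exactly at the edges of $G$. The diagonal is
arbitrary. The \emph{minimum rank} $\mr(F,G)$ is the least rank of a
matrix in $S(F,G)$; see \cite{FH} for a survey. Deleting a vertex cannot
increase the minimum rank, so the graphs with $\mr(F,G)\leq k$ can be
described by the induced subgraphs that they avoid.

\begin{definition}
  A graph $G$ is a \emph{minimal forbidden subgraph} for minimum rank at
  most $k$ over $F$ if $\mr(F,G)>k$ and $\mr(F,G-v)\leq k$ for all
  $v\in V(G)$. Following \cite{BGL}, we denote the set of these graphs, up
  to isomorphism, by $\F_{k+1}(F)$.
\end{definition}

Over the field $\Fld_q$ with $q$ elements, this set is finite.

\begin{theorem}[Ding and Kotlov \cite{DK}]\label{thm:DK}
  No graph in $\F_{k+1}(\Fld_q)$ has more than $(q^k/2+1)^2$ vertices.
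\end{theorem}

\begin{definition}
  Let $f_q(k)$ be the largest order of a graph in $\F_{k+1}(\Fld_q)$.
\end{definition}

The cases in which the forbidden subgraphs have been listed suggest that
Theorem~\ref{thm:DK} is very far from the truth. Barrett, van der Holst,
and Loewy \cite{BHL} found $\F_3(\Fld_q)$ for every $q$, and their list
gives $f_2(2)=6$. Barrett, Grout, and Loewy \cite{BGL} proved that
$f_2(3)=8$, where Theorem~\ref{thm:DK} gives 25, and used this to find
the 62 graphs in $\F_4(\Fld_2)$. Buchanan, Purcell, and Rombach
\cite{BPR} conjectured the bound $2k+2$ for a closely related parameter,
whose minimal forbidden subgraphs are those of $\F_{k+1}(\Fld_2)$ when $k$
is odd. Grout \cite{Grout} described the graphs of minimum rank at most
$k$ over $\Fld_q$ in terms of polarities of projective spaces, and remarked
that the lists of forbidden subgraphs appear to become complicated
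quickly. For $q\geq3$ and general $k$, we know of no earlier improvement
of Theorem~\ref{thm:DK} and of no earlier exponential lower bound.

In this paper we show that, once $q\geq3$, a minimal forbidden subgraph can
be nearly as large as the space $\Fld_q^k$ itself, and cannot be much
larger. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation*}
  q^{(1-2/q)(k-5)}\;\leq\;f_q(k)\;\leq\;2q^k\qquad(q\geq3,\ k\geq7).
\end{equation*}
When $q\geq k-4$ the lower bound improves to $q^{k-5}$, and when $q$ is
fixed and $k$ is large it improves to $(q-2+1/q)^k$. In
Theorem~\ref{thm:number} we obtain corresponding bounds on the number of
minimal forbidden subgraphs. Together these results say that
\begin{equation*}
  \log_q f_q(k)=k-O(1+k/q)
  \quad\text{and}\quad
  \log_q\log_2\lvert\F_{k+1}(\Fld_q)\rvert=k-O(1+k/q),
\end{equation*}
with absolute implied constants.

The lower bounds come from a graph with one vertex for each point of a
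projective space. In a matrix of rank $k$, each of these vertices needs a
vector that avoids a certain arrangement of hyperplanes. A dimension count
shows that for at least one point the arrangement covers all the available
vectors. On the other hand, we can make this happen at only one point, and
we can place that point anywhere in an affine space. Every point of that
affine space is then needed in a forbidden subgraph.

Section~\ref{sec:rep} sets up the language of representations and
Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:general} turns suitable hyperplane arrangements into
minimal forbidden subgraphs, and Section~\ref{sec:covers} constructs the
arrangements. The conclusions are drawn in Sections~\ref{sec:order}
and~\ref{sec:number}.

\section{Representations}\label{sec:rep}

From now on $F=\Fld_q$ with $q\geq3$. We write $F^\times=F\setminus\{0\}$,
$\mr(G)=\mr(F,G)$, and $\F_{k+1}=\F_{k+1}(F)$. The order of $G$ is
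$\lvert G\rvert$. A \emph{point} of a vector space is a one-dimensional
subspace.

\begin{definition}
  A \emph{bilinear space} is a finite-dimensional vector space $V$ over $F$
  with a nondegenerate symmetric bilinear form $\ip{\cdot}{\cdot}$. A vector
  $z$ is \emph{isotropic} if $\ip zz=0$. A \emph{representation} of $G$ in
  $V$ is a map $\rho\colon V(G)\to V$ such that distinct vertices $u$ and
  $v$ are adjacent if and only if $\ip{\rho(u)}{\rho(v)}\neq0$.
\end{definition}

Every subspace $X$ of a bilinear space $V$ satisfies
$\dim X+\dim X^\perp=\dim V$. This holds in every characteristic, as do all
the arguments below.

\begin{observation}[see \cite{Grout}]\label{obs:rep}
  We have $\mr(G)\leq k$ if and only if $G$ has a representation in some
  bilinear space of dimension $k$. Indeed, a symmetric matrix has rank at
  most $k$ exactly when it can be written as $M^TBM$ with $B$ an invertible
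  symmetric $k\times k$ matrix.
\end{observation}

\begin{observation}\label{obs:essential}
  Suppose that $\mr(G)>k$ and that $\mr(G-v)\leq k$ for every $v$ in a set
  $A\subseteq V(G)$. Then every induced subgraph of $G$ with minimum rank
  greater than $k$ contains $A$. In particular, some induced subgraph of $G$
  containing $A$ belongs to $\F_{k+1}$.
\end{observation}

\begin{observation}\label{obs:monotone}
  Minimum rank is additive over components. Hence no graph in $\F_{k+1}$
  has an isolated vertex, and the disjoint union of a graph in $\F_{k+1}$
  with $K_2$ lies in $\F_{k+2}$. In particular, $f_q(k)$ increases with $k$.
\end{observation}

\section{The upper bound}\label{sec:upper}

Two vertices are \emph{twins} if every other vertex is adjacent to both or
to neither. Being equal or twins is an equivalence relation, and each of its
classes is a clique or an independent set. Vertices with proportional
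vectors are twins, which limits the number of classes; this idea goes back
to \cite{DK,Grout}. The additional point here is that one large class forces
the number of classes to be small. We prove this with the standard second
moment count for points and hyperplanes.

\begin{proposition}\label{prop:upper}
  If $k\geq1$ and $G\in\F_{k+1}$, then $\lvert G\rvert\leq2q^k$.
\end{proposition}

\begin{proof}
  Let $C$ be a largest twin class, let $\lvert C\rvert=\tau+1$, and fix
  $x\in C$. Let $\rho$ represent $G-x$ in a bilinear space $V$ of dimension
  $k$. The number of points of $V$ is $N=(q^k-1)/(q-1)\leq(q^k-1)/2$.

  \medskip\noindent\textbf{Case 1: $\tau=0$.}
  Two vertices of $G-x$ whose vectors have the same span, and which have the
  same adjacency to $x$, would be twins in $G$. So
  $\lvert G\rvert\leq1+2(N+1)\leq q^k+2\leq2q^k$.

  \medskip\noindent\textbf{Case 2: $\tau\geq1$.}
  Let $c$ be the number of twin classes other than $C$. A vertex outside $C$
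  is adjacent to all of $C$ or to none of it. Hence two vertices outside $C$
  whose vectors have the same span are twins in $G$. No such vertex has the
  zero vector, since it would then be isolated in $G$. Thus at least $c$
  points of $V$ are orthogonal to all or to none of the $\tau$ vectors
  $\rho(x')$, $x'\in C\setminus\{x\}$. If $\tau=1$, then
  $\lvert G\rvert\leq2(N+1)\leq2q^k$, so assume that $\tau\geq2$.

  Since $\mr(G)>k$, we cannot extend $\rho$ to $G$ by setting
  $\rho(x)=\rho(x')$. If $C$ is a clique, the vectors $\rho(x')$ are therefore
  isotropic and pairwise nonorthogonal. If $C$ is independent, they are
  nonisotropic and pairwise orthogonal. In either case any two of them have a
  nonsingular Gram matrix and so are linearly independent. In particular,
  $\tau\leq N$.

  Choose $z\in V$ uniformly at random, and let $Z$ count the vectors
  $\rho(x')$ orthogonal to $z$. The events $\ip{\rho(x')}{z}=0$ have
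  probability $1/q$ and are pairwise independent, so $Z$ has mean $\tau/q$ and
  variance $\tau(q-1)/q^2$. Both $0$ and $\tau$ differ from the mean by at
  least $\tau/q$. By Chebyshev's inequality,
  \begin{equation*}
    \frac{c(q-1)}{q^k}\leq\Pr\bigl(Z\in\{0,\tau\}\bigr)\leq\frac{q-1}{\tau}.
  \end{equation*}
  Thus $c\leq q^k/\tau$, and
  \begin{equation*}
    \lvert G\rvert\leq(\tau+1)(c+1)\leq\tfrac32q^k+N+1\leq2q^k+\tfrac12.
  \end{equation*}
  The result follows because $\lvert G\rvert$ is an integer.
\end{proof}

\section{A general construction}\label{sec:general}

\subsection{Definitions}

We need covers of a vector space by hyperplanes that are destroyed by every
nontrivial translation of certain designated members.

\begin{definition}\label{def:fragile}
  Let $Y$ be an $m$-dimensional vector space over $F$, and let $I$ and $J$ be
  disjoint finite sets with $\lvert I\rvert=d$. A family
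  $(\varphi_t)_{t\in I\cup J}$ of linear forms spanning the dual space $Y^*$
  is a \emph{fragile cover of type $(m,d)$} if
  \begin{enumerate}[\quad C1.]
  \item for every $y\in Y$ there is a $t\in I\cup J$ with $\varphi_t(y)=0$, and
  \item for every nonzero $b\in F^I$ there is a $y\in Y$ such that
    $\varphi_t(y)\neq b_t$ for all $t\in I$ and $\varphi_t(y)\neq0$ for all
    $t\in J$.
  \end{enumerate}
\end{definition}

Avoiding one prescribed value of each form is familiar from the group
connectivity of Jaeger, Linial, Payan, and Tarsi \cite{JLPT} and from the
study of irredundant hyperplane covers \cite{Szegedy}. Here exactly one
prescription is required to fail.

\begin{observation}\label{obs:shrink}
  Moving an index from $I$ to $J$ turns a fragile cover of type $(m,d)$ into
  one of type $(m,d-1)$.
\end{observation}

\begin{definition}
  For a bilinear space $E_0$, let $\Gamma(E_0)$ be the graph with vertex set
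  $E_0$ in which distinct vectors $h$ and $h'$ are adjacent when
  $\ip h{h'}\neq-1$.
\end{definition}

For the rest of this section, fix a fragile cover of type $(m,d)$ with
$d\geq2$ and a bilinear space $E_0$ of dimension $d$, and put
\begin{equation*}
  k=d+2m+1.
\end{equation*}
Choose bases $(e_t)_{t\in I}$ and $(e'_t)_{t\in I}$ of $E_0$ such that
$\ip{e_s}{e'_t}$ is $1$ for $s=t$ and $0$ otherwise. Let $E=Fe\oplus E_0$,
where the new vector $e$ is orthogonal to $E_0$ and $\ip ee=1$. Let
$P\subseteq E$ consist of one nonzero vector from each point of $E$, chosen
so that $P$ contains every $e'_t$ and every $e+h$ with $h\in E_0$.

\begin{definition}\label{def:graph}
  The graph $\widehat G$ has the following vertices:
  \begin{gather*}
    x_a\ \ (a\in P),\qquad w_t\ \ (t\in I),\qquad
    u_y\ \ (y\in Y\setminus\{0\}),\\
    g_t\ \ (t\in I),\qquad g_{t,1},\ldots,g_{t,k+1}\ \ (t\in J).
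  \end{gather*}
  We call $g_t$ and $g_{t,i}$ \emph{guards of index $t$}. The edges are
  exactly the following pairs of distinct vertices.
  \begin{enumerate}[\quad E1.]
  \item $x_ax_b$ if $\ip ab\neq0$; \ $x_aw_t$ if $\ip a{e_t}\neq0$; \ and
    $w_sw_t$ if $\ip{e_s}{e_t}\neq0$.
  \item $u_y$ and a guard of index $t$, if $\varphi_t(y)\neq0$.
  \item $w_tg_t$, for every $t\in I$.
  \item $x_a$ and any guard, for every $a\in P$.
  \item $g_t$ and any other guard, for every $t\in I$.
  \end{enumerate}
\end{definition}

In particular, the guards with index in $J$ form an independent set. Since
$\ip{e+h}{e+h'}=1+\ip h{h'}$, the vertices $x_{e+h}$ with $h\in E_0$ induce a
copy of $\Gamma(E_0)$.

\subsection{Theorems}

\begin{lemma}\label{lem:delete}
  For every $h\in E_0$, $\mr(\widehat G-x_{e+h})\leq k$.
\end{lemma}

\begin{proof}
  Let $V=E\oplus Y\oplus Y^*$, with the nondegenerate symmetric form
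  \begin{equation*}
    \ip{(a,y,\xi)}{(a',y',\xi')}=\ip a{a'}+\xi(y')+\xi'(y).
  \end{equation*}
  Its dimension is $k$. For $t\in I$ put $\beta_t=e'_t-\ip{e'_t}{h}e$. These
  $d$ vectors are independent and orthogonal to $e+h$, so their orthogonal
  complement in $E$ is $F(e+h)$. Thus for each $a\in P\setminus\{e+h\}$ the
  vector $(-\ip a{\beta_t})_{t\in I}$ is nonzero. By C2 there is a
  $y(a)\in Y$ with
  \begin{equation}\label{eq:clause}
    \ip a{\beta_t}+\varphi_t(y(a))\neq0\quad(t\in I),
    \qquad \varphi_t(y(a))\neq0\quad(t\in J).
  \end{equation}

  Next, order $I$ and choose vectors $\gamma_t\in Y$ for $t\in I$ one at a
  time. To choose $\gamma_t$, apply C2 with
  $b_s=-\ip{\beta_s}{\beta_t}-\varphi_t(\gamma_s)$ for $s<t$ and $b_s=1$ for
  $s\geq t$. This gives
  \begin{equation}\label{eq:guard}
    \ip{\beta_s}{\beta_t}+\varphi_s(\gamma_t)+\varphi_t(\gamma_s)\neq0
    \quad(s\in I,\ s<t),\qquad \varphi_s(\gamma_t)\neq0\quad(s\in J).
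  \end{equation}

  Now define
  \begin{gather*}
    \rho(x_a)=(a,y(a),0),\qquad\rho(w_t)=(e_t,0,0),\qquad\rho(u_y)=(0,y,0),\\
    \rho(g_t)=(\beta_t,\gamma_t,\varphi_t),\qquad
    \rho(g_{t,i})=(0,0,\varphi_t).
  \end{gather*}
  For two vertices that are not guards, only the components in $E$ contribute
  to the form, and the nonzero values are those listed in E1. The value for
  $u_y$ and a guard of index $t$ is $\varphi_t(y)$, as E2 requires. The value
  for $w_s$ and a guard is $1$ if the guard is $g_s$ and $0$ otherwise, as E3
  requires. The edges in E4 and E5 are given by \eqref{eq:clause} and
  \eqref{eq:guard}. Finally, any two guards with indices in $J$ have
  orthogonal vectors. So $\rho$ represents $\widehat G-x_{e+h}$.
\end{proof}

\begin{lemma}\label{lem:whole}
  $\mr(\widehat G)>k$.
\end{lemma}

\begin{proof}
  Suppose that $\widehat G$ has a representation in a bilinear space $V$ of
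  dimension $k$. We use the same symbol for a vertex and its vector. For
  $t\in J$, the $k+1$ vectors $g_{t,i}$ are pairwise orthogonal. They cannot
  all be nonisotropic, since they would then be independent. Let $g_t$ be an
  isotropic one. Now $g_t$ is defined for every $t\in I\cup J$.

  Let $U$ be the span of the vectors $u_y$, and let $X$ be the span of all the
  vectors $x_a$, $w_t$, and $u_y$. Put $R=X\cap X^\perp$. Since $u_y$ is
  adjacent only to guards, $U\subseteq R$.

  \begin{enumerate}[\quad I.]
  \item \emph{We have $\dim U=m$ and $X=U^\perp$, and the vectors $x_a$ give
      each point of $X/U$ exactly once. No nonzero vector in $U$ is orthogonal
      to every $g_t$.}

    Choose $B\subseteq I\cup J$ so that $(\varphi_t)_{t\in B}$ is a basis of
    $Y^*$, and let $(y_t)_{t\in B}$ be the dual basis of $Y$. By E2,
    \begin{equation}\label{eq:diagonal}
      \bigl(\ip{u_{y_s}}{g_t}\bigr)_{s,t\in B}
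      \quad\text{is a nonsingular diagonal matrix.}
    \end{equation}
    Hence $\dim R\geq\dim U\geq m$.

    For distinct $a,b\in P$ there are $q^{d-1}\geq3$ elements $c\in P$ with
    $\ip ac=0$ and $\ip bc\neq0$. Choose one that is different from $a$ and
    $b$. Then $\ip{x_a}{x_c}=0$ and $\ip{x_b}{x_c}\neq0$, so
    $x_b\notin Fx_a+R$. Thus the vectors $x_a$ give $(q^{d+1}-1)/(q-1)$
    different points of $X/R$, and $\dim X/R\geq d+1$. It follows that
    \begin{equation*}
      k=\dim X+\dim X^\perp\geq\dim X/R+2\dim R\geq d+1+2m=k.
    \end{equation*}
    Equality holds throughout. So $X^\perp=R=U$ has dimension $m$, the
    quotient $X/U$ is a bilinear space of dimension $d+1$, and the vectors
    $x_a$ account for all of its points. The last assertion follows from
    \eqref{eq:diagonal}, because the vectors $u_{y_s}$ form a basis of $U$.

  \item \emph{Every vector in $U$ is orthogonal to some $g_t$.}

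    Let $K\subseteq I\cup J$, and let $r$ be the rank of
    $(\varphi_t)_{t\in K}$. Choose $B$ in step~I so that
    $\lvert B\cap K\rvert=r$. For $s\in B\setminus K$, every $\varphi_t$ with
    $t\in K$ vanishes at $y_s$, so $u_{y_s}$ is orthogonal to every $g_t$ with
    $t\in K$. By \eqref{eq:diagonal}, these $m-r$ vectors $u_{y_s}$ form a
    basis of the first of the two spaces
    \begin{equation*}
      \{u\in U\mid\ip u{g_t}=0\text{ for all }t\in K\},\qquad
      \{y\in Y\mid\varphi_t(y)=0\text{ for all }t\in K\}.
    \end{equation*}
    Both spaces therefore have $q^{m-r}$ elements. As this holds for every
    $K$, inclusion--exclusion shows that the number of $u\in U$ orthogonal to
    no $g_t$ equals the number of $y\in Y$ at which no $\varphi_t$ vanishes.
    (This is the count behind the critical theorem of Crapo and Rota
    \cite{CR}.) By C1, that number is zero.

  \item \emph{An isotropic vector in $X$ that is orthogonal to every $w_t$
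      lies in $U$.}

    By E1, $\ip{w_s}{x_{e'_t}}\neq0$ exactly when $s=t$. So the $d$ vectors
    $w_t$ are independent modulo $U$, and their orthogonal complement in $X/U$
    is a single point. It is the point given by $x_e$, since $x_e$ is adjacent
    to no $w_t$. It now suffices to show that $x_e$ is not isotropic.

    The hyperplane of $X/U$ orthogonal to $x_e$ has $(q^d-1)/(q-1)$ points.
    The vectors $x_a$ with $a\in P\cap E_0$ are orthogonal to $x_e$ and give
    this many different points, so they fill the hyperplane. By step~I, the
    point given by $x_e$ is not among them. Hence $\ip{x_e}{x_e}\neq0$.

  \item \emph{Some $x_a$ is orthogonal to a guard.}

    Let $D$ be the span of the vectors $g_t$ with $t\in J$. These vectors are
    isotropic, pairwise orthogonal, and orthogonal to every $w_s$. So every
    vector in $D$ is isotropic and orthogonal to every $w_s$, and step~III
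    gives $D\cap X=D\cap U$. Therefore
    \begin{equation*}
      \dim(U+D)=m+\dim D/(D\cap X)\leq m+\dim V/X=2m.
    \end{equation*}
    After adding the $d$ vectors $g_t$ with $t\in I$, we still have a subspace
    of dimension at most $k-1$. So some nonzero $z\in V$ is orthogonal to $U$
    and to every $g_t$ with $t\in I\cup J$. By step~I, $z\in X\setminus U$, and
    $x_a=\lambda z+u$ for some $a\in P$, $\lambda\in F$, and $u\in U$. By
    step~II, $\ip u{g_t}=0$ for some $t$. Then $\ip{x_a}{g_t}=0$.
  \end{enumerate}

  Step~IV contradicts E4.
\end{proof}

Lemmas~\ref{lem:delete} and~\ref{lem:whole}, together with
Observation~\ref{obs:essential}, give the following theorem.

\begin{theorem}\label{thm:embed}
  Suppose that there is a fragile cover of type $(m,d)$ with $d\geq2$, and let
  $k=d+2m+1$. For every bilinear space $E_0$ of dimension $d$, the graph
  $\Gamma(E_0)$ is induced in some graph in $\F_{k+1}$. In particular,
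  $f_q(k)\geq q^d$.
\end{theorem}

\section{Fragile covers}\label{sec:covers}

By Theorem~\ref{thm:embed}, we want $m$ to be small compared with $d$. We give
two families. The first is explicit and is the better one when $q$ is large
compared with $d$. The second is better when $q$ is fixed and $d$ is large.

\subsection{Covers from pencils of lines}

\begin{lemma}\label{lem:pencil}
  For every $s\geq1$ there is a fragile cover of type $(s+1,\,(q-2)s+1)$.
\end{lemma}

\begin{proof}
  Let $Y=F^{s+1}$, with coordinates $y_0,y_1,\ldots,y_s$, and take the forms
  \begin{equation*}
    y_0,\qquad
    \varphi_{i,\lambda}=y_i-\lambda y_0\quad(1\leq i\leq s,\ \lambda\in F^\times),
    \qquad\varphi_\Sigma=y_1+\cdots+y_s.
  \end{equation*}
  Let $J$ index $y_0$ and the forms $\varphi_{i,1}$, which together span $Y^*$.
  Let $I$ index the other $(q-2)s+1$ forms.

  If $y_0$ and all the $\varphi_{i,\lambda}(y)$ are nonzero, then
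  $y_1=\cdots=y_s=0$, so $\varphi_\Sigma(y)=0$. This proves C1.

  For C2, let $b\in F^I$ be nonzero and set $b_{i,1}=0$ for all $i$. If every
  $b_{i,\lambda}$ is zero, then $b_\Sigma\neq0$ and we may take
  $y=(1,0,\ldots,0)$. Otherwise choose $j$ and $\mu\neq1$ with
  $b_{j,\mu}\neq0$, and put $y_0=b_{j,\mu}/(1-\mu)$, which is nonzero. Each
  $y_i$ has to avoid the $q-1$ values $\lambda y_0+b_{i,\lambda}$, so it has at
  least one admissible value. For $i=j$, the values for $\lambda=1$ and
  $\lambda=\mu$ coincide, so $y_j$ has at least two. Choosing $y_j$ last, we can
  also make $\varphi_\Sigma(y)\neq b_\Sigma$.
\end{proof}

\begin{example}
  For $s=1$ the cover consists of the $q+1$ lines through the origin of $F^2$.
  Two of them are held fixed, and any nontrivial choice of translates of the
  others leaves part of the plane uncovered.
\end{example}

\subsection{Covers from grids}

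Put $\theta=\log_q(q-1)$, so that $0<\theta<1$. The next lemma adapts the
greedy construction of linear covering codes \cite{Cohen}.

\begin{lemma}\label{lem:greedy}
  Let $n\geq1$ and
  $j=\lceil n(1-\theta)/\theta\rceil+\lceil\log_2(n\log_2q)\rceil+1$. There are
  linear forms $\psi_1,\ldots,\psi_n$ on $F^j$ such that for every $b\in F^n$,
  some $y\in(F^\times)^j$ satisfies $\psi_t(y)\neq b_t$ for $t=1,\ldots,n$.
\end{lemma}

\begin{proof}
  Let $B\subseteq F^n$ have density $p>0$. For $v\in F^n$, let $p(v)$ be the
  density of $B+F^\times v$. Choose $b$ and $v$ independently and uniformly
  from $F^n$. The $q-1$ events $b-\lambda v\in B$, $\lambda\in F^\times$, have
  probability $p$ and are pairwise independent. The probability of their union
  is the average of $p(v)$. By the Cauchy--Schwarz inequality it is at least
  $(q-1)p/(1+(q-2)p)$, and by considering just two of the events it is at least
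  $1-(1-p)^2$. So we can choose $v$ to achieve whichever we wish of
  \begin{equation}\label{eq:steps}
    \frac1{p(v)}-1\leq\frac1{q-1}\left(\frac1p-1\right)
    \qquad\text{and}\qquad 1-p(v)\leq(1-p)^2.
  \end{equation}

  Start with $B_0=(F^\times)^n$, whose density is
  $(q-1)^{-n(1-\theta)/\theta}$, and define $B_i=B_{i-1}+F^\times v_i$ for
  $i=1,\ldots,j$. Use the first choice in \eqref{eq:steps} for the first
  $\lceil n(1-\theta)/\theta\rceil$ steps. The density is then at least $1/2$.
  Use the second choice for the remaining steps. The complement of $B_j$ then
  has density at most $q^{-2n}$, so it is empty. Thus every $b\in F^n$ differs
  in all coordinates from $y_1v_1+\cdots+y_jv_j$ for some $y\in(F^\times)^j$.
  Let $\psi_t(y)$ be the $t$th coordinate of this sum.
\end{proof}

\begin{lemma}\label{lem:grid}
  With $n$ and $j$ as in Lemma~\ref{lem:greedy}, there is a fragile cover of
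  type $(n(j+3),\,n^2)$.
\end{lemma}

\begin{proof}
  The coordinates on $Y$ are vectors $y_s=(y_{s,1},\ldots,y_{s,j})$ and scalars
  $z_s$, $\sigma_s$, $\pi_s$, for $s=1,\ldots,n$. Let $J$ index the forms
  \begin{equation*}
    \sum_s\sigma_s,\qquad\sum_s\pi_s,\qquad y_{s,i}-\lambda\sigma_s,\qquad
    z_s-\lambda\pi_s
  \end{equation*}
  for all $s$, all $i$, and all $\lambda\in F^\times$. These span $Y^*$ because
  $q\geq3$. Let $I$ index the $n^2$ forms
  \begin{equation*}
    \varphi_{s,t}=\psi_t(y_s)+z_t\qquad(1\leq s,t\leq n).
  \end{equation*}

  Suppose that no form indexed by $J$ vanishes. Then some $\sigma_s$ is
  nonzero, which forces $y_s=0$, and some $\pi_t$ is nonzero, which forces
  $z_t=0$. Hence $\varphi_{s,t}$ vanishes. This proves C1.

  For C2, suppose that $b_{s,t}\neq0$. Set $\sigma_s=\pi_t=1$ and set the other
  $\sigma$ and $\pi$ coordinates to zero. Set $y_s=0$ and $z_t=0$. For each
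  $t'\neq t$, choose $z_{t'}\notin\{0,b_{s,t'}\}$. For each $s'\neq s$, use
  Lemma~\ref{lem:greedy} to choose $y_{s'}\in(F^\times)^j$ with
  $\psi_{t'}(y_{s'})\neq b_{s',t'}-z_{t'}$ for all $t'$. Then no form indexed by
  $J$ vanishes, and $\varphi_{s',t'}\neq b_{s',t'}$ for all $s'$ and $t'$.
\end{proof}

\section{The largest graphs in $\F_{k+1}(\Fld_q)$}\label{sec:order}

We now combine the results of Sections~\ref{sec:upper}--\ref{sec:covers}.

\begin{theorem}\label{thm:main}
  Let $q\geq3$ be a prime power.
  \begin{enumerate}[(a)]
  \item For every $k\geq7$,
    \begin{equation*}
      q^{(1-2/q)(k-5)}\leq f_q(k)\leq2q^k.
    \end{equation*}
  \item If $7\leq k\leq q+4$, then $f_q(k)\geq q^{k-5}$.
  \item Let $\theta=\log_q(q-1)$. For fixed $q$ and $k\to\infty$,
    \begin{equation*}
      \log_qf_q(k)\geq\frac{\theta}{2-\theta}\,k-O(\sqrt k\log k).
    \end{equation*}
    In particular, $f_q(k)\geq(q-2+1/q)^k$ for all sufficiently large $k$.
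  \end{enumerate}
\end{theorem}

\begin{proof}
  The upper bound is Proposition~\ref{prop:upper}. Put
  \begin{equation}\label{eq:parameters}
    s=\left\lceil\frac{k-4}{q}\right\rceil\qquad\text{and}\qquad d=k-2s-3.
  \end{equation}
  Since $(k-4)/q\leq s\leq(k-5)/q+1$, we have
  \begin{equation*}
    (1-2/q)(k-5)\leq d\leq(q-2)s+1.
  \end{equation*}
  By Lemma~\ref{lem:pencil} and Observation~\ref{obs:shrink} there is a fragile
  cover of type $(s+1,d)$. If $d\geq2$, Theorem~\ref{thm:embed} gives
  $f_q(k)\geq q^d$. For $7\leq k\leq q+4$ we have $s=1$ and $d=k-5\geq2$, which
  proves (b). In particular $f_q(7)\geq q^2$, so by
  Observation~\ref{obs:monotone} the bound $f_q(k)\geq q^d$ also holds when
  $d<2$. This proves (a).

  For $n\geq2$, Lemma~\ref{lem:grid} and Theorem~\ref{thm:embed} give
  $f_q(k_n)\geq q^{n^2}$, where
  \begin{equation*}
    k_n=n^2+2n(j+3)+1=\frac{2-\theta}{\theta}\,n^2+O(n\log n).
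  \end{equation*}
  The first assertion of (c) follows by taking the largest $n$ with $k_n\leq k$
  and using Observation~\ref{obs:monotone}. The second follows because
  \begin{equation*}
    \frac{\theta}{2-\theta}-(2\theta-1)=\frac{2(1-\theta)^2}{2-\theta}>0
    \qquad\text{and}\qquad q^{2\theta-1}=q-2+\frac1q.\qedhere
  \end{equation*}
\end{proof}

For example, part (c) gives $f_3(k)\geq1.65^k$ for large $k$.

The construction also shows that minimal forbidden subgraphs contain all
twin-free graphs of somewhat smaller minimum rank.

\begin{corollary}\label{cor:universal}
  Let $H$ be a graph without twins, and suppose that $\mr(H)\leq r$, where
  $r\geq1$. Then $H$ is induced in a graph in $\F_{k+1}$ for
  $k=r+2\lceil r/(q-2)\rceil+4$. If $q\geq r+2$, this value is $k=r+6$.
\end{corollary}

\begin{proof}
  Let $\rho$ represent $H$ in a bilinear space $V$ of dimension $r$. Since $H$
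  has no twins, $\rho$ is injective. Let $E_0=V\oplus Fz$, where $z$ is
  orthogonal to $V$ and $\ip zz=-1$. Then $v\mapsto\rho(v)+z$ embeds $H$ as an
  induced subgraph of $\Gamma(E_0)$. With $s=\lceil r/(q-2)\rceil$,
  Lemma~\ref{lem:pencil} and Observation~\ref{obs:shrink} provide a fragile
  cover of type $(s+1,r+1)$. Now apply Theorem~\ref{thm:embed}.
\end{proof}

\section{The number of graphs in $\F_{k+1}(\Fld_q)$}\label{sec:number}

\subsection{Bounds}

We will use the cut vertex formula. It was proved over the reals in
\cite{Hsieh,BFH}, and a proof for all fields is in \cite[Appendix~B]{BGL}.

\begin{theorem}[\cite{Hsieh,BFH,BGL}]\label{thm:cut}
  Let $G$ be the union of graphs $G_1$ and $G_2$, each of order at least two,
  whose only common vertex is $v$. Then
  \begin{equation*}
    \mr(G)=\min\{\mr(G_1)+\mr(G_2),\ \mr(G_1-v)+\mr(G_2-v)+2\}.
  \end{equation*}
\end{theorem}

Taking $G_2$ to be a path on three vertices with center $v$ gives the following.

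\begin{corollary}\label{cor:pendant}
  If $\lvert G\rvert\geq4$ and $v$ has two neighbors of degree one, then
  $\mr(G)=\mr(G-v)+2$.
\end{corollary}

\begin{theorem}\label{thm:number}
  For every prime power $q\geq3$ and every $k\geq30$,
  \begin{equation*}
    q^{(1-2/q)(k-9)-1}\leq\log_2\lvert\F_{k+1}(\Fld_q)\rvert\leq4q^k.
  \end{equation*}
\end{theorem}

\begin{proof}
  For the upper bound, let $G\in\F_{k+1}$, fix a vertex $x$, and represent $G-x$
  in $F^k$ with a suitable form. There are at most $q^{k^2}\leq2^{q^k}$ forms.
  Classify the vertices of $G-x$ by the span of their vector and by their
  adjacency to $x$. There are at most $q^k+1$ classes, and by
  Proposition~\ref{prop:upper} their sizes sum to at most $2q^k-1$. So there are
  at most $2^{3q^k}$ possible lists of sizes. The form and this list determine
  $G$ up to isomorphism.

  For the lower bound, define $d$ by \eqref{eq:parameters} with $k-4$ in place of
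  $k$, so that $d\geq(1-2/q)(k-9)\geq7$. As in the proof of
  Theorem~\ref{thm:main}, there is a graph $G_0\in\F_{k-3}$ in which a set $A$ of
  $q^d$ vertices induces a graph $\Gamma=\Gamma(E_0)$. Deleting a vertex lowers
  the minimum rank by at most two, so $k-3\leq\mr(G_0)\leq k-2$.

  For $W\subseteq A$, form $G_W$ from $G_0$ by adding a vertex $v_1$ joined to
  $A$, a vertex $v_2$ joined to $W$, and two new pendant vertices at each of
  $v_1$ and $v_2$. By Corollary~\ref{cor:pendant},
  \begin{align*}
    \mr(G_W)&=\mr(G_0)+4>k,\\
    \mr(G_W-v)&=\mr(G_0-v)+4\leq k\qquad(v\in V(G_0)),\\
    \mr(G_W-v_i)&=\mr(G_0)+2\leq k\qquad(i=1,2).
  \end{align*}
  By Observation~\ref{obs:essential}, $G_W$ has an induced subgraph
  $G'_W\in\F_{k+1}$ containing $G_0$, $v_1$, and $v_2$. In $G'_W$, the set $A$
  consists of the neighbors of $v_1$ of degree at least two, and $W$ consists of
  the common neighbors of $v_1$ and $v_2$. So the triple $(G'_W,v_1,v_2)$
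  determines the pair $(\Gamma,W)$ up to isomorphism. By
  Proposition~\ref{prop:upper},
  \begin{equation*}
    \lvert\F_{k+1}\rvert\,(2q^k)^2\geq\frac{2^{q^d}}{\lvert\Aut\Gamma\rvert}.
  \end{equation*}

  Let $L$ be the set of nonzero multiples of the vectors $e_t$ in a basis of
  $E_0$. For $h\notin L$, the nonneighbors of $h$ in $L$ determine every
  $\ip h{e_t}$, and hence determine $h$. So an automorphism of $\Gamma$ is
  determined by its restriction to $L$, and
  $\lvert\Aut\Gamma\rvert\leq(q^d)^{dq}$. Since $k\leq3d+9$ and $q\geq3$,
  \begin{equation*}
    \log_2\lvert\F_{k+1}\rvert\geq q^d-(d^2q+2k)\log_2q-2
    \geq q^d-q^2(d^2+2d+7).
  \end{equation*}
  For $d\geq7$ we have $d^2+2d+7\leq2\cdot3^{d-3}\leq2q^{d-3}$. The right side is
  therefore at least $q^d-2q^{d-1}\geq q^{d-1}$.
\end{proof}

\subsection{Summary}

Over $\Fld_q$ with $q\geq3$, a subgraph witnessing $\mr(G)>k$ never needs more
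than $2q^k$ vertices and may need $q^{k-O(1+k/q)}$ of them. The complete list of
minimal forbidden subgraphs is doubly exponentially long. Thus, over these
fields, short lists of small graphs like those in \cite{BHL,BGL} exist only for
small $k$.

The field $\Fld_2$ has to be excluded from the construction. Over $\Fld_2$ the
conditions in C2 are linear equations, so the vectors $b$ for which they can be
satisfied form an affine subspace of $\Fld_2^d$. When $d\geq2$, such a subspace
cannot consist of exactly the nonzero vectors, and so there is no fragile cover.

We have not determined the exact growth when one parameter is fixed. For fixed
$k\geq7$ and large $q$, the order of magnitude of $f_q(k)$ lies between
$q^{k-5}$ and $q^k$. For fixed $q\geq3$, every limit point of $f_q(k)^{1/k}$ lies
between $q-2+1/q$ and $q$. We do not know whether the limit exists, or whether it
equals $q$.

\end{document}
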